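# A short proof of the Green-function splitting theorem of Breiner and Park

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiner and Park construct almost splitting maps from Green functions with poles at independent points, and estimate them by the pinching of Colding's monotone quantity. We give a short, effective proof of their theorem that uses no limit spaces. The main observation is that sending a pole to the gradient of its normalized squared Green distance is an almost isometric embedding into $L^2$. The proof also removes the singular weighted term from their Hessian estimate. Their orthogonality estimate is printed without a scale factor that appears in their Hessian estimate. We prove it with that factor and show by an example that the printed form is false.

## 1. Introduction

### 1.1. Setting

Throughout, $(M^n,g)$ is complete, $n\ge3$, $\operatorname{Ric}\ge0$, and
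$$\mathrm v_M:=\lim_{t\to\infty}t^{-n}|B_p(t)|\ge \mathrm v>0 .$$
We write $d_x=d(x,\cdot)$, and $\operatorname{avg}_B$ for the mean over $B$. Let $G_x$ be the minimal positive Green function, normalized by $\Delta G_x=-\sigma\delta_x$ with $\sigma=n(n-2)\omega_n$. As in [BP], put
$$b_x=\lambda\, G_x^{1/(2-n)},\qquad \lambda=(\omega_n/\mathrm v_M)^{1/(n-2)} .$$
We abbreviate
$$h_x=|\nabla b_x|^2,\qquad T_x=\operatorname{Hess}b_x^2-\frac{\Delta b_x^2}{n}\,g .$$
Colding's monotone quantity [C12] and its pinching are
$$F_x(t)=t^{1-n}\int_{b_x=t}|\nabla b_x|^3-2(n-1)\,t^{-n}\int_{b_x\le t}|\nabla b_x|^4,\qquad \mathcal F_{s,2s}(x)=F_x(2s)-F_x(s).$$

Let $1\le k\le n$. Points $x_0,\dots,x_k\in B:=B_p(r)$ are *$(k,\alpha)$-independent* if the set they form has Gromov–Hausdorff distance at least $\alpha r$ from every set $\{x_0',\dots,x_k'\}\subset\mathbb R^{k-1}$.

A ball $B_x(t)$ is *$(0,\eta)$-symmetric* if its Gromov–Hausdorff distance to the $t$-ball about the vertex of some metric cone is less than $\eta t$. As usual, the centre corresponds to the vertex.

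Given a scale $s$, set
$$P_j=(s/r)^n\,\mathcal F_{s,2s}(x_j).$$

### 1.2. Previous results

Cheeger, Jiang and Naber [CJN, Theorem 6.1] construct harmonic splitting maps whose Hessians are controlled by the pinching of a local entropy at independent points. Breiner and Park give an analogue for Green functions. Their main theorem [BP, Theorem 4.1, announced as Theorem 1.1] is printed as follows.

> There are $\delta_0(n,\mathrm v,\alpha,r)>0$ and $C(n,\mathrm v,\alpha)$ with the following property. Let $x_0,\dots,x_k\in B$ be $(k,\alpha)$-independent, let $0<\delta<\delta_0$ and $s=1/\delta$, and suppose each $B_{x_i}(s)$ is $(0,\delta^2)$-symmetric. Then there is $u:B\to\mathbb R^k$ such that
>
> **(BP1)** $\ r^2\operatorname{avg}_B|\operatorname{Hess}u_j|^2\le C(P_0+P_j)+Cr^2\operatorname{avg}_B\big(|T_{x_0}|^2b_{x_0}^{-2}+|T_{x_j}|^2b_{x_j}^{-2}\big)$,
>
> **(BP2)** $\ \operatorname{avg}_B|\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}|^2\le C\sum_{\ell=0}^k\mathcal F_{s,2s}(x_\ell)$,
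>
> **(BP3)** $\ \sup_B|\nabla u_j|\le C$.

Under a further smallness hypothesis, [BP, Theorem 4.5] replaces the weighted terms in (BP1) by terms of the form $(s/r)^{n-2}\mathcal F_{s,2s}^{\,1-2/n}$.

The proof in [BP] is the only one I know of. It runs two contradiction arguments on Ricci limit spaces. These use Ding's theory of Green functions on limit spaces [D], the $W^{1,2}$-convergence theorem stated in [CJN], and the splitting theorem for limit cones.

**A necessary correction.** The right side of (BP2) lacks the factor $(s/r)^n$ that appears in (BP1). The argument given for (BP2) arranges that $\langle\nabla u_i,\nabla u_j\rangle$ has *mean* $\delta_{ij}$. The Poincaré inequality then bounds the left side of (BP2) by the sum of the right sides of (BP1), including the factor and the weighted terms. No other argument can give the printed statement:

**Proposition 1.** *For $n=k=3$ and $r=1$, the statement quoted above is false.*

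We therefore prove (BP1) and (BP3) as printed, and (BP2) with the factor $(s/r)^n$ restored.

### 1.3. What is new

Relabel $x_1,\dots,x_k$ so that $P_1\le\dots\le P_k$. This only permutes the components of $u$ in the statements. Put
$$c_i=\operatorname{avg}_B h_{x_i},\qquad f_i=\frac{b_{x_i}^2}{2c_i},\qquad E_i=r^{-n}\int_{B_p(8r)}|T_{x_i}|^2 .$$
The *Green map* is obtained by applying Gram–Schmidt to $f_1-f_0,\dots,f_k-f_0$, for the inner product $\operatorname{avg}_B\langle\nabla\cdot,\nabla\cdot\rangle$. Up to additive constants and the ordering, it is the map used in [BP].

**Theorem 2.** *There are positive constants $\Lambda(n,\mathrm v)$, $\varepsilon_0(n,\mathrm v,\alpha)$ and $C(n,\mathrm v,\alpha)$ with the following property. Let $x_0,\dots,x_k\in B=B_p(r)$ be $(k,\alpha)$-independent, and let $s\ge\Lambda r$.*

*(a) There is $u:B\to\mathbb R^k$ such that, for all $i,j$,*
$$r^2\operatorname{avg}_B|\operatorname{Hess}u_j|^2\le C(P_0+P_j),\tag{1}$$
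$$\operatorname{avg}_B|\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}|^2\le C\sum_{\ell=0}^kP_\ell,\tag{2}$$
$$\sup_B|\nabla u_j|\le C.\tag{3}$$

*(b) If every $E_i\le\varepsilon_0$, then the Green map is well defined, its Gram–Schmidt coefficients are bounded by $C/r$, and it satisfies (1)–(3).*

*(c) There is $\delta_0(n,\mathrm v,\alpha,r)>0$ such that the hypothesis of (b) holds whenever each $B_{x_i}(1/\delta)$ is $(0,\delta^2)$-symmetric for some $\delta<\delta_0$.*

Part (a), with $s=1/\delta$ and $\delta<1/(\Lambda r)$, already contains Theorems 4.1 and 4.5 of [BP], with (BP2) corrected in both. It has no weighted term, no loss in the exponent, and no symmetry or smallness hypothesis. It also allows the choice $s=\Lambda r$, for which the scale factor is absorbed into $C$.

Parts (a) and (b) are proved in §§3–4. The only inputs are Bishop–Gromov, the standard Green function bounds and Colding's formula, all of which [BP] also use. All constants there are effective.

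The last two sections are supplements and are not needed for the existence theorem. Section 5 proves (c), which shows that under the hypotheses of [BP] the estimates hold for their particular map. Section 6 proves Proposition 1.

**Credit.** Orthonormalizing differences of approximate squared distances is the construction of [CJN] and [BP]. The segment inequality, and its use to integrate Hessian bounds along geodesics, are due to Cheeger and Colding [CC96]. Lemma 3(ii) is an inequality of Stein–Weiss type [SW], proved by the Schur test; see [GS] for related weighted Poincaré inequalities. The new points are the use of that inequality in Step 1 of §4, and the Hilbert space embedding of Step 2, which replaces both cone splitting and compactness.

## 2. Standard facts

The letter $C$ denotes constants depending only on $n,\mathrm v,\alpha$.

**Volume.** In polar coordinates about any point, write $dV=J(t,\xi)\,dt\,d\xi$, with $J=0$ beyond the cut locus. By Bishop–Gromov, $t^{1-n}J(t,\xi)$ is nonincreasing in $t$, and $\mathrm v\,t^n\le|B_x(t)|\le\omega_nt^n$.

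**Green function bounds.** Li and Yau [LY, Theorem 5.2] give $G_x\le C(n,\mathrm v)\,d_x^{2-n}$. Colding [C12, Theorem 3.1] gives $|\nabla G_x^{1/(2-n)}|\le1$. Hence, for some $L=L(n,\mathrm v)\geq1$,
$$L^{-1}d_x\le b_x\le L\,d_x,\qquad |\nabla b_x|\le L.\tag{4}$$

**Identities.** We drop the subscript $x$. Harmonicity of $G$ gives $\Delta b^2=2nh$ away from the pole. Therefore
$$\operatorname{Hess}b^2=T+2h\,g,\qquad T(\nabla b,\cdot)=b\,dh.\tag{5}$$
The second identity follows from the first and $\operatorname{Hess}b^2=2b\operatorname{Hess}b+2\,db\otimes db$. The flux of $-\nabla G$ through a regular level set is $\sigma$. With the coarea formula this gives
$$\int_{b=t}|\nabla b|=n\,\mathrm v_M\,t^{n-1},\qquad\int_{b\le t}h=\mathrm v_M\,t^n.\tag{6}$$

**Colding's formula** [C12, Theorem 2.4]. In integrated form, it reads
$$F(t_2)-F(t_1)=\frac12\int_{t_1}^{t_2}t^{-n-1}\int_{b\le t}\Big(|T|^2+\operatorname{Ric}(\nabla b^2,\nabla b^2)\Big)\,dV\,dt.\tag{7}$$

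Set $\Lambda=9L$. If $s\ge\Lambda r$, then $B_p(8r)\subset\{b_{x_i}\le s\}$ by (4). So (7) gives
$$E_i\le C(n)\,P_i.\tag{8}$$

Everything in (a) and (b) is scale invariant. From now on $r=1$ and $B_R=B_p(R)$.

## 3. Averaging along geodesics

Let $\gamma_{yz}$ be the minimal geodesic from $y$ to $z$. For almost every pair $(y,z)$ it is unique and misses any given finite set. If $y,z\in B_R$, then $\gamma_{yz}\subset B_{2R}$.

**Lemma 3.** *Let $1\le R\le4$.*

*(i) For every Borel function $\phi\ge0$,*
$$\int_{B_R}\int_{B_R}\Big(\int_{\gamma_{yz}}\phi\Big)\,dz\,dy\le C\int_{B_{2R}}\phi .$$

*(ii) If $\psi$ is bounded on $B_{2R}$ and smooth off a finite set, then for every $x\in M$,*
$$\int_{B_R}\big|\psi-\operatorname{avg}_{B_1}\psi\big|^2\le C\int_{B_{2R}}d_x^2\,|\nabla\psi|^2 .$$

*Proof.* Summing the upper volume bound over dyadic annuli gives $\int_{B_x(t)}d_x^{-q}\le C_qt^{n-q}$ for $0<q<n$. For $q>n$ the same bound holds for the integral over $M\setminus B_x(t)$.

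(i) We may assume $\phi=0$ outside $B_{2R}$. Put $I\phi(y)=\int_M\phi\,d_y^{1-n}$. In polar coordinates about $y\in B_R$ we have $J(\ell,\xi)\le(\ell/t)^{n-1}J(t,\xi)$ for $t\le\ell$. Hence
$$\int_{B_R}\Big(\int_{\gamma_{yz}}\phi\Big)dz\le\int_{S^{n-1}}\int_0^{2R}\!\!\int_0^\ell\phi(t,\xi)\,J(\ell,\xi)\,dt\,d\ell\,d\xi\le\frac{(2R)^n}{n}\,I\phi(y).\tag{9}$$
Integrating over $y\in B_R$ proves (i).

(ii) For $1<a<n$ and $\rho=d(x,y)>0$ we have
$$\int_M d_x^{-a}\,d_y^{1-n}\le C_a\,\rho^{1-a}.\tag{10}$$
Indeed, $d_y\ge\rho/2$ on $B_x(\rho/2)$, and $d_x\ge\rho/2$ on $B_y(\rho/2)$, while $d_y\ge d_x/3$ elsewhere. By the first paragraph, each of these three regions contributes at most $C_a\rho^{1-a}$.

Take $\phi=|\nabla\psi|\,\mathbf 1_{B_{2R}}$. By (9), $|\psi-\operatorname{avg}_{B_1}\psi|\le C\,I\phi$ almost everywhere on $B_R$. Cauchy–Schwarz and (10) with $a=5/2<n$ give
$$I\phi(y)^2\le C\,d_x(y)^{-3/2}\int_M\phi(z)^2\,d_x(z)^{5/2}\,d(y,z)^{1-n}\,dz .$$
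Integrate in $y$ and use (10) with $a=3/2$. The result is $\int_M(I\phi)^2\le C\int_M\phi^2d_x^2$. ∎

## 4. Proof of Theorem 2(a) and (b)

Assume first that every $E_i\le\varepsilon_0$, where $\varepsilon_0$ is fixed in Steps 1 and 2.

### Step 1. The Hessian of $f_i$ is close to $g$

Write $b,h,T$ for the quantities with pole $x_i$. By (4) and (5), $d_{x_i}|\nabla h|\le L^2|T|$. So Lemma 3(ii) gives
$$\int_{B_4}|h-c_i|^2\le CE_i .$$
Since $\{b\le1/L\}\subset B_4$, (6) gives
$$\mathrm vL^{-n}\le\int_{B_4}h\le c_i|B_4|+C\sqrt{\varepsilon_0}.$$
Thus $c_i\ge1/C$ when $\varepsilon_0$ is small. By (5), $\operatorname{Hess}f_i-g=c_i^{-1}\big(\tfrac12T+(h-c_i)g\big)$. Together with (4), this yields
$$\int_{B_4}|\operatorname{Hess}f_i-g|^2\le CE_i,\qquad|\nabla f_i|\le C\,d_{x_i}.\tag{11}$$

### Step 2. The poles embed almost isometrically in a Hilbert space

Let $X_i=\nabla f_i$, and give vector fields on $B_1$ the Hilbert norm $\|X\|^2=\operatorname{avg}_{B_1}|X|^2$. We claim that, for $\varepsilon_0$ small,
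$$\big|\,\|X_i-X_j\|-d(x_i,x_j)\,\big|\le\alpha/2\qquad(0\le i,j\le k).\tag{12}$$

Fix $i,j$, and put
$$W=X_i-X_j,\qquad D=d(x_i,x_j),\qquad\phi=|\operatorname{Hess}f_i-g|+|\operatorname{Hess}f_j-g| .$$
Along a unit-speed geodesic $\gamma$, the field $X_i-t\gamma'$ has covariant derivative $(\operatorname{Hess}f_i-g)(\gamma')$. Integrating along $\gamma_{yz}$ gives
$$\big|\,|X_i(z)|-d(y,z)\,\big|\le|X_i(y)|+\int_{\gamma_{yz}}\phi .$$

Let $0<\tau\le1$, $y\in B_{x_i}(\tau)$, $z\in B_{x_j}(\tau)$ and $w\in B_1$. By (11), $|X_i(y)|+|X_j(z)|\le C\tau$. Also $|d(y,z)-D|\le2\tau$ and $|\nabla W|\le\phi$. Hence, for almost every such triple,
$$\big|\,|W(w)|-D\,\big|\le C\tau+\int_{\gamma_{yz}}\phi+\int_{\gamma_{zw}}\phi .$$

Average over $y,z,w$, using Lemma 3(i) with $R=2$ and the bound $\int_{B_4}\phi\le C\sqrt{\varepsilon_0}$ from (11). Since $|W|+D\le C$ on $B_1$, we obtain
$$\big|\,\|W\|-D\,\big|^2\le\operatorname{avg}_{B_1}\big||W|-D\big|^2\le C\operatorname{avg}_{B_1}\big||W|-D\big|\le C\big(\tau+\tau^{-2n}\sqrt{\varepsilon_0}\big).$$
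Choosing first $\tau$ and then $\varepsilon_0$ small proves (12).

### Step 3. Gram–Schmidt

Let $W_j=X_j-X_0$, so that $W_0=0$. For $j\ge1$, the vector $W_j$ has distance at least $\alpha/2$ from the span of the other $W_i$.

To see this, suppose not, and replace $W_j$ by its projection onto that span. We obtain $k+1$ points in a Euclidean space of dimension at most $k-1$. By (12), their mutual distances differ from those of $x_0,\dots,x_k$ by less than $\alpha$. This contradicts $(k,\alpha)$-independence.

Thus each step of Gram–Schmidt divides by a number at least $\alpha/2$. Since also $\|W_j\|\le C$, the process produces
$$u_j=\sum_{i=1}^ja_{ji}(f_i-f_0),\qquad|a_{ji}|\le C,\qquad\operatorname{avg}_{B_1}\langle\nabla u_i,\nabla u_j\rangle=\delta_{ij}.$$

By (11), $|\nabla u_j|\le C$ on $B_2$, which gives (3). The metric $g$ cancels in $\operatorname{Hess}(f_i-f_0)$. So (11), (8) and the ordering $P_1\le\dots\le P_k$ give
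$$\int_{B_2}|\operatorname{Hess}u_j|^2\le C\sum_{i=0}^jE_i\le C(P_0+P_j),$$
and hence (1). Finally, apply Lemma 3(ii) with $R=1$, $x=p$ and $\psi=\langle\nabla u_i,\nabla u_j\rangle$:
$$\int_{B_1}|\psi-\delta_{ij}|^2\le C\int_{B_2}\big(|\operatorname{Hess}u_i|^2+|\operatorname{Hess}u_j|^2\big)\le C(P_0+P_i+P_j).$$
This gives (2) and proves (b).

For (a), it remains to consider the case where some $E_i>\varepsilon_0$. Then $\sum_\ell P_\ell\ge1/C$ by (8), and $u=0$ satisfies (1)–(3) after enlarging $C$. By part (c), this case does not occur under the hypotheses of [BP]. ∎

## 5. Almost cones have small error: proof of Theorem 2(c)

This section uses Gromov compactness and three further standard facts.

* *Volume convergence* ([C97]; [CC97, Theorem 5.9]). If manifolds as in §1.1 converge in the pointed Gromov–Hausdorff sense, then volumes of balls converge to the $n$-dimensional Hausdorff measures of the limit balls.
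* *The Cheng–Yau estimate* [CY]. A harmonic function $\psi$ on $B_y(t)$ satisfies $|\nabla\psi|(y)\le C(n)\,t^{-1}\sup|\psi|$.
* *Riesz decomposition.* A nonnegative superharmonic function that tends to $0$ at infinity is the Green potential of its Riesz measure.

Consider any sequence of pointed manifolds $(M,x)$ satisfying the symmetry hypothesis with $\delta\to0$, rescaled by the fixed factor $1/r$. We suppress the index. By (8) with $s=\Lambda$, it suffices to prove that $\mathcal F_{\Lambda,2\Lambda}(x)\to0$ along a subsequence.

A subsequence converges to a pointed space that is also a limit of cones, and so is invariant under dilations about its base point. By volume convergence, there is $\theta\ge\mathrm v/\omega_n$ with $|B_x(t)|\to\theta\omega_nt^n$ for every $t>0$.

Let $\mu\ge0$ be the measure given in polar coordinates about $x$ by $-(n\omega_n)^{-1}\partial_t(t^{1-n}J)\,dt\,d\xi$, where the derivative is distributional on $t>0$. Then $\mu(M)\le1$. Integration in $t$ gives
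$$\Delta d_x^{2-n}=\sigma(\mu-\delta_x),\qquad|B_x(t)|=n\omega_n\int_0^t\big(1-\mu(B_x(\ell))\big)\,\ell^{n-1}\,d\ell .$$
Since $\mu(B_x(t))$ is monotone in $t$, it follows that $\mu(B_x(t))\to1-\theta$ for every $t>0$.

The function $G_x-d_x^{2-n}$ is nonnegative, superharmonic and tends to $0$ at infinity. Therefore
$$G_x-d_x^{2-n}=\int_MG_z\,d\mu(z).\tag{13}$$
(This representation is also derived and used in [HLZ, §2].)

Fix an annulus $K=\{\tau\le d_x\le R\}$, and let $\|\cdot\|_K$ denote the $W^{1,1}(K)$ norm. By (4), $G_z\le Cd_z^{2-n}$ and $|\nabla G_z|\le Cd_z^{1-n}$. Hence, for small $\eta>0$ and some $C'=C'(n,\mathrm v,\tau,R)$:

* $\|G_z\|_K\le C'$ for all $z$;
* $\|G_z\|_K\le C'\eta$ if $d_x(z)\ge1/\eta$;
* $\|G_z-G_x\|_K\le C'\eta$ if $d_x(z)<\eta$.

For the last bound, the symmetry of $G$ and the gradient bound give $|G_z-G_x|\le C'\eta$ on $\{d_x>\tau/2\}$. The difference is harmonic there, so the Cheng–Yau estimate bounds its gradient on $K$.

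Now $\mu(B_x(\eta))\to1-\theta$ and $\mu\{\eta\le d_x<1/\eta\}\to0$. Since $\eta$ is arbitrary, (13) gives
$$\|\theta G_x-d_x^{2-n}\|_K\to0 .$$

On $K$, the function $G_x$ is uniformly bounded above and away from zero, and $|\nabla G_x|$ is uniformly bounded. In this range $h=\lambda^2|\nabla G_x^{1/(2-n)}|^2$ is a Lipschitz function of $(G_x,|\nabla G_x|)$. So $\int_K|h-c|\to0$, where $c=\lambda^2\theta^{2/(n-2)}$. As $h\le L^2$ and $\tau$ is arbitrary, $\int_{B_x(R)}|h-c|\to0$ for every $R$.

Finally, (6) gives
$$F_x(t)+(n-2)\mathrm v_Mc=t^{1-n}\int_{b=t}(h-c)|\nabla b|-2(n-1)\,t^{-n}\int_{b\le t}(h-c)\,h .$$
By the coarea formula and (4), the right side tends to $0$ in $L^1_{\rm loc}(0,\infty)$. The left side is monotone in $t$, so it tends to $0$ pointwise. Hence $\mathcal F_{\Lambda,2\Lambda}(x)\to0$. ∎

## 6. The printed form of (BP2) fails: proof of Proposition 1

Let $s=1/\delta\to\infty$ and $\varepsilon=s^{-3/2}$. We construct manifolds with curvature of size $\varepsilon$ on the unit ball and pinching $o(\varepsilon^2)$ at scale $s$. All constants below are independent of $s$.

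Fix a smooth convex function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi(\rho)=\rho-\frac34$ on $[1,\infty)$. On $\mathbb R^3$, with $\rho=|y|$, take
$$g=d\rho^2+\varphi(\rho)^2g_{S^2},\qquad\varphi=\rho-\varepsilon\chi .$$
The radial and tangential Ricci eigenvalues are
$$-\frac{2\varphi''}{\varphi}\qquad\text{and}\qquad-\frac{\varphi''}{\varphi}+\frac{1-\varphi'^2}{\varphi^2}.\tag{14}$$
Both are nonnegative, and $\mathrm v_M=(1-\varepsilon)^2\omega_3\geq\omega_3/2$.

Let $p=0$, and let the poles be $0,e_1/4,e_2/4,e_3/4$. Their mutual distances are Euclidean, so they are $(3,\alpha)$-independent for a fixed $\alpha>0$. Let $x$ be any one of them.

Write $\langle y\rangle=1+\rho$. The notation $O_*(\varepsilon\langle y\rangle^a)$ means that Cartesian derivatives of order $m\le2$ are $O(\varepsilon\langle y\rangle^{a-m})$. For example, $g-g_{\rm Eucl}=O_*(\varepsilon)$.

### The symmetry hypothesis holds

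Let $g'$ be the cone metric $d\rho^2+(1-\varepsilon)^2\rho^2g_{S^2}$, translated so that its vertex is $x$. Then $|g-g'|\le C\varepsilon/\langle y\rangle$.

Both metrics are uniformly equivalent to the Euclidean one. So a minimal geodesic of either has length at most $Ct$ inside $\{\rho\le t\}$. Summing over dyadic $t$ shows that the two distance functions differ by at most $C\varepsilon\log s$ on $\{\rho\le2s\}$.

The two $s$-balls about $x$ are therefore at Gromov–Hausdorff distance $O(\varepsilon\log s)=o(\delta^2s)$. Thus $B_x(s)$ is $(0,\delta^2)$-symmetric for large $s$.

### The pinching is $o(\varepsilon^2)$

Let $\Gamma(y)=|y-x|^{-1}$. Then $\Delta_g\Gamma=4\pi(q-\delta_x)$, where $q$ vanishes on $\{\rho\le\frac12\}$ and $q=O_*(\varepsilon\langle y\rangle^{-4})$. The bound follows from two observations:

* $\Delta_g\rho^{-1}=2\varepsilon(\rho\chi'-\chi)/(\rho^3\varphi)$;
* on $\{\rho\ge\frac12\}$, the function $\Gamma-\rho^{-1}$ is Euclidean-harmonic and of size $O(\rho^{-2})$.

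By the maximum principle, $(G_x-\Gamma)(y)=\int G_y(z)q(z)\,dz$. In particular $G_x-\Gamma=O(\varepsilon)$. By Schauder estimates, this also holds in $C^2(\{\rho\le2\})$.

For $\rho\ge1$, split the integral at $|z|=\rho/2$. On the inner part use $|G_y(z)-G_y(0)|\le C|z|\rho^{-2}$, and on the outer part use $G_y(z)\le C|y-z|^{-1}$. This gives
$$(G_x-\Gamma)(y)=G_y(0)\int q+O\big(\varepsilon\rho^{-2}\log(2\rho)\big).$$
Here $\int q=O(\varepsilon)$, and
$$G_y(0)=\int_\rho^\infty\varphi^{-2}=(1-\varepsilon)^{-2}\,\Gamma(y)+O(\rho^{-2}).$$
So $G_x=a\Gamma+O(\varepsilon\rho^{-3/2})$ for a constant $a=1+O(\varepsilon)$. Rescaled Schauder estimates improve this $O$ to $O_*$ on $\{\rho\ge2\}$.

Since $b_x^2=\lambda^2G_x^{-2}$, the estimates on the two regions together give
$$b_x^2=\kappa|y-x|^2+O_*\big(\varepsilon\langle y\rangle^{3/2}\big)\quad\text{on }\mathbb R^3\setminus\{x\},\qquad\kappa=\lambda^2a^{-2}.$$

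Both $\operatorname{Hess}_g\rho^2-2g$ and $\operatorname{Hess}_g(x\cdot y)$ are $O(\varepsilon/\langle y\rangle)$. Hence $|T_x|\le C\varepsilon\langle y\rangle^{-1/2}$.

On $\{b_x\le2s\}\subset\{\rho\le Cs\}$, the part of $\nabla b_x^2$ tangent to the spheres about $0$ is $O(1)$. By (14), $|\operatorname{Ric}|\le C\varepsilon\langle y\rangle^{-2}$, and the radial eigenvalue vanishes for $\rho\ge1$. Since $\varepsilon s\le1$, on this set we get
$$|T_x|^2+\operatorname{Ric}(\nabla b_x^2,\nabla b_x^2)\le C\varepsilon\langle y\rangle^{-2}.$$
Now (7) gives
$$\mathcal F_{s,2s}(x)\le C\varepsilon s^{-2}=o(\varepsilon^2).$$
It also follows that the right side of (BP1) is at most $C(\varepsilon s+\varepsilon^2)=o(1)$.

### No map satisfies (BP1)–(BP3)

Suppose that for all large $s$ some $u\in W^{2,2}(B_1;\mathbb R^3)$ satisfies these estimates with a fixed constant. Put
$$N_{ij}=\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij},\qquad S=\sum_idu_i\otimes du_i-g .$$
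Since $k=n$, we have $|S|=|N|$ pointwise. The estimates give
$$\|S\|_{L^2}=\|N\|_{L^2}=o(\varepsilon),\qquad\|\operatorname{Hess}u\|_{L^2}=o(1),\qquad|\nabla u|\le C.$$

Differentiating the definition of $S$ and contracting with $\nabla u_1$ gives
$$\nabla_a\nabla_bu_1=\tfrac12\big(\nabla_aS_{bc}+\nabla_bS_{ac}-\nabla_cS_{ab}\big)\nabla^cu_1-\sum_iN_{i1}\nabla_a\nabla_bu_i .$$
Pair this with a 2-tensor $\Phi$ compactly supported in $B_1$, and integrate the derivatives off $S$. We find
$$\Big|\int\langle\operatorname{Hess}u_1,\Phi\rangle\Big|\le o(\varepsilon)\,\|\Phi\|_{C^1}.$$
By the Ricci identity, every fixed vector field $Y\in C_c^\infty(B_1)$ therefore satisfies
$$\int\operatorname{Ric}(\nabla u_1,Y)=\int\big\langle\operatorname{Hess}u_1,\ (\operatorname{div}Y)\,g-\nabla Y\big\rangle=o(\varepsilon).\tag{15}$$

On the other hand, $g\to g_{\rm Eucl}$ smoothly on $\overline{B_1}$. By the Poincaré inequality, a subsequence of $\nabla u_1$ converges in $L^2$ to a constant unit vector $\xi$. By (14), $\varepsilon^{-1}\operatorname{Ric}$ converges uniformly on $B_1$ to a tensor that is positive definite where $\chi''>0$.

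Take $Y=\zeta\xi$, where $\zeta\ge0$ is a nonzero cutoff supported in that region. Then $\varepsilon^{-1}\int\operatorname{Ric}(\nabla u_1,Y)$ has a positive limit, contradicting (15). ∎
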